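\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\ba}{\bar a}

\begin{document}

\title[The critical congestion exponent]{Existence and nonexistence for stationary
mean field games with congestion and general Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stationary mean field game with singular congestion $m^\al$ for
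general convex Hamiltonians. We prove that smooth solutions exist in an explicit
range of exponents, for any power growth and without monotonicity assumptions.
For quadratic growth, this range contains all dimensions $d\le 8/\al-10$. We also
show that the constant $8$ is optimal: for every $0<\al<1$ and
$d\ge 8/\al+56/\sqrt\al$, there is a monotone problem with a constant anisotropic
quadratic Hamiltonian and smooth data that has no classical solution. Hence the
critical congestion exponent is asymptotic to $8/d$, in contrast with the
isotropic quadratic case, where every $\al<1$ is admissible.
\end{abstract}

\maketitle

\section{Introduction}

Mean field games \cite{HMC,LL} describe Nash equilibria in large populations. In
models of crowds, the main interaction is congestion: moving is expensive where
the density is high. In this paper, we determine, asymptotically in the
dimension, how strong this effect can be before the standard stationary model
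ceases to have classical solutions.

Following Lions \cite{Lions}, consider agents on the torus $\T^d$, $d\ge2$, who
move according to $dX=v\,dt+\sqrt2\,dW_t$ and pay the running cost
$m^\al L(X,v)+V(X,m)$. Here $m$ is the density of the population and $\al>0$ is
the congestion exponent. Costs are discounted at unit rate, and agents leave at
unit rate and are replaced uniformly. If $H(x,p)=\sup_v\{-v\cdot p-L(x,v)\}$, a
stationary equilibrium solves
\begin{align}
u-\Delta u+m^\al H\Big(x,\frac{Du}{m^\al}\Big)&=V(x,m)\quad\text{in }\T^d,
\label{hj}\\
m-\Delta m-\Div\Big(m\,D_pH\Big(x,\frac{Du}{m^\al}\Big)\Big)&=1
\quad\text{in }\T^d. \label{fp}
\end{align}
A classical solution is a pair of $C^2$ functions with $m>0$; it is then smooth.
The system is singular at $m=0$.

Gomes and Mitake \cite{GM} proved that classical solutions exist for
$H=\frac12|p|^2+b(x)\cdot p$, for all $\al<1$ and in every dimension. Their lower
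bound for $m$ rests on a cancellation that is lost for anisotropic quadratic
Hamiltonians, and they deferred general Hamiltonians to later work
\cite[Remark 1]{GM}. Evangelista and Gomes \cite{EG} treated Hamiltonians that
grow like $|p|^\gam$, in the range
\begin{equation}\label{EGrange}
0<\al<2,\qquad d<4+\frac2\al,\qquad 1<\gam<1+\frac1{1+2\al}.
\end{equation}
This range collapses as $\gam\to2$, and they record that the general quadratic
case is open. Our first result covers every growth exponent. We write
$\jp p=(1+|p|^2)^{1/2}$ and $\gam'=\gam/(\gam-1)$.

\begin{thm}\label{thm:exist}
Let $\gam>1$, and let $H$ and $V$ be smooth on $\T^d\times\R^d$ and
$\T^d\times(0,\infty)$, respectively. Assume the following{\rm:}
\begin{itemize}
\item[(A1)] there are $c,C>0$ such that $D^2_{pp}H\ge c\jp p^{\gam-2}I$,
$|D_pH|+|D^2_{xp}H|\le C\jp p^{\gam-1}$ and $|D_xH|\le C\jp p^{\gam}${\rm;}
\item[(A2)] $p\cdot D_pH/H\to\gam$ and $p\cdot D^2_{pp}H\,p/H\to\gam(\gam-1)$ as
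$|p|\to\infty$, uniformly in $x${\rm;}
\item[(A3)] $V$, $D_xV$ and $m\,\partial_mV$ are bounded{\rm;}
\item[(A4)] $0<2\al<\gam'$ and
$\displaystyle\max\Big\{1,\frac d{\gam'-2\al}\Big\}<\frac{4-\al}{\al(\gam-1)}$.
\end{itemize}
Then \eqref{hj}--\eqref{fp} has a solution
$(u,m)\in C^\infty(\T^d)\times C^\infty(\T^d)$ with $m>0$.
\end{thm}

Assumption (A2) says that $H$ is asymptotically homogeneous. The anisotropy of $H$
is arbitrary, and no monotonicity is required. The range (A4) contains
\eqref{EGrange}. For $\gam=2$, the theorem applies to
$H=\frac12|A(x)p+b(x)|^2$ with any smooth positive definite $A$, and (A4) becomes
\begin{equation}\label{quadrange}
\al<1,\qquad d<\frac8\al-10+2\al .
\end{equation}
This allows $\al<3-\sqrt5\approx0.76$ if $d=2$, and $\al\le0.68$ if $d=3$.

In view of \cite{GM}, one might expect the dimension restriction in
\eqref{quadrange} to be an artifact of the method. Our second result shows that
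it is necessary, and that its leading term is exact.

\begin{thm}\label{thm:non}
Let $0<\al<1$ and $d\ge 8/\al+56/\sqrt\al$. There exist a constant, diagonal,
positive definite matrix $A$, a smooth vector field $b$ and a smooth function
$V_1$ on $\T^d$ such that \eqref{hj}--\eqref{fp}, with
\[
H(x,p)=\tfrac12Ap\cdot p+b(x)\cdot p,\qquad V(x,m)=V_1(x)+\arctan m,
\]
has no classical solution.
\end{thm}

This problem is strictly monotone and differs from that of \cite{GM} only by the
constant matrix $A$. We construct a solution that is smooth away from a point (or
from a flat subtorus), where $m$ vanishes and $Du$ is unbounded.

Let $\al_d$ be the supremum of those $\bar\al\le1$ for which
\eqref{hj}--\eqref{fp} has a classical solution whenever $0<\al<\bar\al$ and
(A1)--(A3) hold with $\gam=2$. The two theorems give at once:

\begin{cor}
There is a constant $C$ such that
$\frac8{d+10}\le\al_d\le\frac8d+Cd^{-3/2}$ for all $d\ge2$. In particular,
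$d\,\al_d\to8$ as $d\to\infty$.
\end{cor}

We do not determine $\al_d$ exactly. For instance, the case $d=2$,
$3-\sqrt5\le\al<1$, remains open for general Hamiltonians.

Uniqueness for congestion problems goes back to Lions \cite{Lions}. Weak solutions
were constructed in \cite{FG} for stationary problems and in \cite{Gr,AP} for
time-dependent ones, and classical solutions for short times in \cite{GV}.
First-order problems may have no classical solutions \cite{EFGNV}. For second-order
problems without congestion, see the survey in \cite{Go}. Our main estimate
extends the second-order estimate of Lasry and Lions (see \cite{Lions,Go}). It is
in the spirit of the integral Bernstein method, used in this field in
\cite{PV,CG}. The use of the source term in \eqref{fp} to control negative powers
of $m$ comes from \cite{GM,EG}.

In Section \ref{sec:ape}, we bound $\Delta u$ in $L^\beta$ for an explicit
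$\beta$ that does not depend on the anisotropy, and deduce bounds for $m$ and
$1/m$. Theorem \ref{thm:exist} follows in Section \ref{sec:exist}. In Section
\ref{sec:hom}, we construct a homogeneous singular solution of the principal part
of the system by a shooting argument. We use it in Section \ref{sec:non} to prove
Theorem \ref{thm:non}. Appendix \ref{sec:unique} contains the form of Lions'
uniqueness argument that we need.

\section{A-priori Estimates}\label{sec:ape}

Throughout this section, (A1)--(A4) hold and $(u,m)$ is a classical solution.
Integrals are over $\T^d$, and constants do not depend on the solution. We fix
$\beta$ with
\begin{equation}\label{beta}
\max\Big\{1,\frac d{\gam'-2\al}\Big\}<\beta<\frac{4-\al}{\al(\gam-1)} .
\end{equation}
By (A1), there is $C_0$ such that $H+C_0$ is comparable to $\jp p^\gam$. Set
\[
w=m^\al,\quad \ell=\log m,\quad P=\frac{Du}w,\quad \varphi=1+w\,(H+C_0),
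\]
where $H$ and its derivatives $H_p,H_{pp},H_x,\dots$ are evaluated at $(x,P)$.
Thus $\varphi$ is comparable to $1+w\jp P^\gam$, and
\begin{equation}\label{drift}
w|H_p|\le C\varphi,\qquad |H_p|^2\le Cm^{-\theta}\varphi^{2/\gam'},
\qquad \theta:=\frac{2\al}{\gam'}\in(0,1).
\end{equation}
Note also that $2/\gam'<\min\{2,\beta\}$.

\begin{prop}\label{prop:energy}
We have $\int m=1$ and $\int(1+m)\varphi\le C+C\int mw$.
\end{prop}
\begin{proof}
The first claim follows by integrating \eqref{fp}. Testing \eqref{hj} with $m-1$
and \eqref{fp} with $u$ gives
\[
\int mw\,(P\cdot H_p-H)+\int wH=\int(1-m)V .
\]
By (A1) and (A2), both $H$ and $P\cdot H_p-H$ are at least $c\jp P^\gam-C$. Since
$w\le1+mw$, the estimate follows.
\end{proof}

\begin{prop}\label{prop:main}
There exists a constant $C$ such that $\int\varphi^\beta\le C$.
\end{prop}
\begin{proof}
\emph{Step 1: an identity.} Equation \eqref{hj} reads $\Delta u=\varphi+f$, where
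$f=u-V-C_0w-1$. Let $\mathcal L=P\cdot H_p-H-C_0$, and let the subscript $i$
denote $\partial/\partial x_i$. Since $Du_i=w(P_i+\al P\ell_i)$, we have
$\varphi_i=H_p\cdot Du_i-\al w\mathcal L\ell_i+wH_{x_i}$. Therefore,
\begin{multline*}
\Delta\varphi=H_p\cdot D(\varphi+f)
+w\sum_i(H_{pp}P_i+H_{x_ip})\cdot(P_i+\al P\ell_i)\\
-\Div(\al w\mathcal L\,D\ell-wH_x).
\end{multline*}
We multiply by $m\varphi^{\beta-1}$ and integrate. Testing \eqref{fp} with
$\varphi^\beta/\beta$ yields
\[
\int m\varphi^{\beta-1}(\Delta\varphi-H_p\cdot D\varphi)
=-(\beta-1)\int m\varphi^{\beta-2}|D\varphi|^2-\frac1\beta\int(1-m)\varphi^\beta .
\]
Hence
\begin{equation}\label{identity}
\frac1\beta\int\varphi^\beta+\int m\varphi^{\beta-1}\mathcal Q
=\frac1\beta\int m\varphi^\beta-\int m\varphi^{\beta-1}(H_p\cdot Df+\mathcal R),
\end{equation}
where
\begin{align*}
\mathcal Q&=\frac{\beta-1}\varphi\big(|D\varphi|^2+\al w\mathcal L\,D\varphi\cdot D\ell\big)
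+w\sum_iH_{pp}P_i\cdot(P_i+\al P\ell_i)+\al w\mathcal L|D\ell|^2,\\
\mathcal R&=w\sum_iH_{x_ip}\cdot(P_i+\al P\ell_i)
-wH_x\cdot\Big(D\ell+(\beta-1)\frac{D\varphi}\varphi\Big).
\end{align*}

\emph{Step 2: coercivity.} Completing two squares and using
$w/\varphi\le1/(H+C_0)$, we find, for $0<\ep<1$,
\begin{multline*}
\mathcal Q\ge\ep(\beta-1)\frac{|D\varphi|^2}\varphi+\ep w\sum_iH_{pp}P_i\cdot P_i\\
+\al w\Big[\mathcal L-\frac\al{4(1-\ep)}
\Big(\frac{(\beta-1)\mathcal L^2}{H+C_0}+H_{pp}P\cdot P\Big)\Big]|D\ell|^2 .
\end{multline*}
By (A2), as $|P|\to\infty$ the bracket divided by $H+C_0$ tends to
\[
(\gam-1)\Big(1-\frac{\al(\beta(\gam-1)+1)}{4(1-\ep)}\Big).
\]
By \eqref{beta}, this is positive if $\ep$ is small. Consequently,
\[
\mathcal Q\ge c\,\mathcal G-C(1+w)|D\ell|^2,\qquad
\mathcal G:=\frac{|D\varphi|^2}\varphi+w\jp P^{\gam-2}|DP|^2+\varphi|D\ell|^2 .
\]

\emph{Step 3: lower-order terms.} Since
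$Df=wP-D_xV-(m\partial_mV+\al C_0w)D\ell$, assumptions (A1), (A3) and
\eqref{drift} give, for any $\ep>0$,
\[
|H_p\cdot Df|+|\mathcal R|\le\ep\mathcal G+C_\ep\big(\varphi+|H_p|^2/\varphi\big).
\]
By \eqref{drift}, $m|H_p|^2\le C(1+m)\varphi^{2/\gam'}$, and $2/\gam'<2$. Moreover,
$\varphi^{\beta-1}(1+w)\le\ep\varphi^\beta+C_\ep(1+w^\beta)$. Thus
\eqref{identity} implies
\[
\int\varphi^\beta+\int m\varphi^{\beta-1}\mathcal G
\le C+C\int m\varphi^\beta+C\int m(1+w^\beta)|D\ell|^2 .
\]
To bound the last term, test \eqref{fp} with $\log m+m^{\al\beta}$, and note that
$(1-m)(\log m+m^{\al\beta})\le1$. Using \eqref{drift} and $2/\gam'<\beta$, we get
\[
\int m(1+w^\beta)|D\ell|^2\le C+C\int m(1+w^\beta)|H_p|^2
\le\ep\int\varphi^\beta+C_\ep\Big(1+\int m\varphi^\beta\Big).
\]
With $z=(m\varphi^\beta)^{1/2}$ and $Y=\|z\|_{H^1}^2$, we have proved that
\begin{equation}\label{almost}
\int\varphi^\beta+Y\le C+C\int z^2 .
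\end{equation}

\emph{Step 4: conclusion.} Fix $\chi>1$ with $H^1\subset L^{2\chi}$. By
interpolation, $\int z^2\le\ep Y+C_\ep(\int z^{2/\beta})^\beta$, and Proposition
\ref{prop:energy} gives $\int z^{2/\beta}\le C+C\int mw$. Define $\beta_1$ by
$1+\al\beta_1=\chi(1+\al\beta)$, so that $\beta_1>\chi\beta$. Because
$m^{1+\al\beta}\le Cz^2$ and $\int m=1$,
\[
\Big(\int mw\Big)^\beta\le\Big(\int mw^{\beta_1}\Big)^{\beta/\beta_1}
\le CY^{\chi\beta/\beta_1}.
\]
The last exponent is less than $1$, so \eqref{almost} yields the result.
\end{proof}

\begin{prop}\label{prop:m}
There exists a constant $C$ such that $1/C\le m\le C$.
\end{prop}
\begin{proof}
Let $W=\varphi^{2/(\gam'-2\al)}\ge1$. By Proposition \ref{prop:main} and
\eqref{beta}, $W$ is bounded in $L^{q}$ for some $q>d/2$. By \eqref{drift} and
Young's inequality,
\[
|H_p|^2\le Cm^{-\theta}W^{1-\theta}\le\frac\ep m+C\ep^{-\theta/(1-\theta)}W .
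\]
For $\sigma\le-1$, testing \eqref{fp} with $m^{\sigma-1}$ gives
\[
\frac12\int m^{\sigma-2}|Dm|^2+\frac1{1-\sigma}\int m^{\sigma-1}
\le\frac12\int m^\sigma|H_p|^2+\frac1{1-\sigma}\int m^\sigma .
\]
Choosing $\ep=1/(1-\sigma)$, we obtain
\begin{equation}\label{moser}
\int|Dm^{\sigma/2}|^2+\int m^{\sigma-1}\le C|\sigma|^{C}\int Wm^\sigma .
\end{equation}
Since $q>d/2$, we have $\int Wy^2\le\ep\int|Dy|^2+C\ep^{-C}\int y^2$ for
$y\in H^1$ and $0<\ep<1$. Hence \eqref{moser} with $\sigma=-1$ bounds
$\int m^{-2}$, and Moser's iteration \cite[Chapter 8]{GT} bounds $1/m$ in
$L^\infty$. Now $|H_p|^2\le CW$, and the same test gives \eqref{moser} for
$\sigma\ge2$. Since $\int m=1$, a second iteration bounds $m$.
\end{proof}

\begin{prop}\label{prop:reg}
For every $p<\infty$, we have $\|u\|_{W^{2,p}}+\|m\|_{W^{1,p}}\le C_p$.
\end{prop}
\begin{proof}
We have $|u-\Delta u|\le C\varphi\le C(1+|Du|^\gam)$, so $u$ is bounded in
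$W^{2,\beta}$. A bound in $W^{2,p}$, $p<d$, gives one in $W^{2,\tilde p}$ with
$1/\tilde p=\gam(1/p-1/d)$. Because $\beta>d/\gam'$, finitely many steps reach an
exponent $p\ge d$, and then all exponents. Thus $mH_p$ is bounded, and
\eqref{fp} bounds $m$ in $W^{1,p}$.
\end{proof}

\begin{rem}
For $\beta=1$ and large $P$, the positivity of $\mathcal Q$ is Lions' uniqueness
condition $\al\gam<4$. Proposition \ref{prop:main} converts the margin in that
condition into integrability of $\Delta u$.
\end{rem}

\section{Existence by Continuation}\label{sec:exist}

Since we do not assume monotonicity, we use the Leray--Schauder degree.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
For $0\le\lam\le1$, let $H^\lam=\lam H+(1-\lam)(\jp p^\gam-1)$ and
$V^\lam=\lam V$. These satisfy (A1)--(A3) uniformly in $\lam$. On the open subset
$\{m>0\}$ of $C^{1,1/2}(\T^d)\times C^{0,1/2}(\T^d)$, define
\[
K_\lam(u,m)=(1-\Delta)^{-1}\Big(V^\lam-m^\al H^\lam,\
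1+\Div(mD_pH^\lam)\Big),
\]
where $H^\lam$ and $D_pH^\lam$ are evaluated at $(x,Du/m^\al)$. By Schauder's
estimates, this is a compact homotopy on bounded sets on which $1/m$ is bounded,
and its fixed points are smooth solutions for the data $H^\lam,V^\lam$. By
Propositions \ref{prop:m} and \ref{prop:reg}, they all lie in the interior of one
such set.

For $\lam=0$, the maximum principle gives $u=0$, and then $m=1$. The derivative of
$K_0$ at $(0,1)$ is $(v,f)\mapsto(0,\gam(1-\Delta)^{-1}\Delta v)$, which is
nilpotent. Hence the degree of $I-K_\lam$ equals $1$, and $K_1$ has a fixed point.
\end{proof}

\section{A Homogeneous Solution}\label{sec:hom}

The notation in this section is independent of Section \ref{sec:ape}. Fix
$0<\al<1$, set $\Lam=2/\al$, and fix an integer $N$ with
\begin{equation}\label{N}
N\ge\Lam+1+3\sqrt N .
\end{equation}
In particular, $N\ge15$. Constants may depend on $\al$ and $N$. We write points of
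$\R^{4N+2}$ as $(x,y)\in\R^{N+2}\times\R^{3N}$, and let $r=|(x,y)|$. For
$A=\operatorname{diag}(aI_{N+2},I_{3N})$, we consider
\begin{equation}\label{hom}
\Delta u=\frac{ADu\cdot Du}{2m^\al},\qquad \Delta m+\Div(m^{1-\al}ADu)=0 .
\end{equation}

\begin{prop}\label{prop:hom}
There exist $a>0$, $k\in(0,1)$ and a smooth solution of \eqref{hom} in
$\R^{4N+2}\setminus\{0\}$ such that $m$ is positive and homogeneous of degree $k$,
and $u$ is nonzero and homogeneous of degree $s=\al k$.
\end{prop}

Both $a$ and $k$ will be small. The drift is then concentrated in a thin cone
around $\{x=0\}$, along which agents leave the origin at high speed. We construct
an inner solution starting from $\{x=0\}$ and an outer solution starting from
$\{y=0\}$, and then match them.

\subsection{Reduction to ordinary differential equations}
We look for functions of $|x|$ and $|y|$, and restrict them to $|y|=1$. Let
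$\tau=|x|^2$ and $w=m^\al$, and let a dot denote the derivative with respect to
$\log|x|$. Set
\begin{gather*}
\xi=\dot u,\qquad \eta=-y\cdot D_yu=\xi-su,\qquad \nu=\frac\xi\eta,\qquad
g=\frac{\dot\xi}\xi,\qquad\lam=\frac{\dot m}m,\\
p=\frac{\tau\eta}w,\qquad q=\frac{a\xi}w,\qquad j=(1+\tau)\lam+p+q-k\tau .
\end{gather*}
We have $\tau\Delta_xu=\dot\xi+N\xi$ and $\Delta_yu=\dot\eta-(s+3N-2)\eta$. The
flux $J=Dm+m^{1-\al}ADu$ satisfies $x\cdot J_x=m(\lam+q)$ and
$y\cdot J_y=-m(\lam-k+p/\tau)$. Therefore \eqref{hom} is equivalent to
\begin{equation}\label{ode}
\begin{aligned}
(1+\tau)\dot\xi&=-N\xi+\tfrac12(p\eta+q\xi)+\tau\big(s\xi+(s+3N-2)\eta\big),\\
\dot j&=-(\lam+N)j+(4N+k)\big(p+\tau(\lam-k)\big).
\end{aligned}
\end{equation}
Together with $\dot u=\xi$ and $\dot m=\lam m$, this is a first-order system for
$(u,\xi,m,j)$. It implies
\begin{equation}\label{ode2}
\dot p=p\big(2+\nu(g-s)-\al\lam\big),\quad \dot q=q(g-\al\lam),\quad
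\dot\nu=\nu\big((1-\nu)g+s\nu\big).
\end{equation}
Note that $q/p=a\nu/\tau$, and that $p,q,j,\nu$ and $u/\xi$ are invariant under
the symmetry $(u,m)\mapsto(\sigma^\al u,\sigma m)$.

As for radial solutions of elliptic equations, the values of $u$ and $m>0$ on
$\{x=0,|y|=1\}$ determine a unique local solution with $\xi,j=O(\tau)$. It is
obtained by applying the contraction principle to the integral form of
\eqref{ode}, it depends continuously on all parameters, and it is smooth across
$\{x=0\}$ by elliptic regularity. The same holds at $\{y=0\}$, with the roles of
$x$ and $y$ exchanged.

\subsection{The inner solution}
Given $\rho>0$ and $\ba\ge0$, put $a=\ba\rho^2$ and $t=\log(|x|/\rho)$. The
\emph{inner solution} is the one with $su=-1$ and $w=\rho^2$ on the axis. With
$\hat w=w/\rho^2$ and $I(t)=\int_{-\infty}^t\xi$, we have
\[
\eta=\xi+1-sI,\qquad p=\frac{e^{2t}\eta}{\hat w},\qquad
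q=\frac{\ba\xi}{\hat w},\qquad\tau=\rho^2e^{2t}.
\]
As a system for $(I,\xi,\hat w,j)$, the problem makes sense, and its solution
depends continuously on $(\ba,k,\rho)$, down to $k=\rho=0$. For $k=\rho=0$, we
have $\nu=\xi/(1+\xi)$, $q=\ba\nu e^{-2t}p$, and
\begin{equation}\label{limit}
\begin{gathered}
g=\tfrac12\Big(\frac p\nu+q\Big)-N,\qquad \lam=j-p-q,\qquad
\dot\nu=\nu(1-\nu)g,\\
\dot p=p(2+\nu g-\al\lam),\quad \dot q=q(g-\al\lam),\quad
\dot j=-(\lam+N)j+4Np .
\end{gathered}
\end{equation}
Here $\xi$, $p$ and $j$ are positive and $g>-N$. As $t\to-\infty$, we have
$\nu,p,q\to0$, $g\to2$ and $j/p\to4N/(N+2)$. Set
\[
\lam^*=\frac{4N}{1-\al},\qquad K=2(N+\lam^*+1).
\]

\begin{lem}\label{lem:shoot}
Let $k=\rho=0$, $L>1$ and $\ep>0$. There exist $0<\ba^-<\ba^+$ and $t_1$ with
$\ba^+e^{-2t_1}\le\ep$ such that{\rm:}
\begin{itemize}
\item[(i)] for all $\ba\in[\ba^-,\ba^+]$, the inner solution exists up to $t_1$,
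and at $t_1$ we have $\xi>L$, $g>0$, $p<K$ and $\lam<\lam^*${\rm;}
\item[(ii)] for $\ba=\ba^-$, $g$ vanishes at some time after $t_1${\rm;}
\item[(iii)] for $\ba=\ba^+$, $p$ reaches $K$ after $t_1$, and $g>0$ from $t_1$
until then.
\end{itemize}
\end{lem}
\begin{proof}
\emph{Step 1: blow-up.} From \eqref{limit},
\begin{equation}\label{lamdot}
\dot\lam=-\lam(\lam+N)+p\big(3N-2-\nu g-(1-\al)\lam\big)
-q\big(N+g+(1-\al)\lam\big).
\end{equation}
This is negative if $\lam\ge\lam^*$, so $\lam<\lam^*$ always. Hence
$\dot p\ge p(p/2-N-\lam^*)$, and likewise for $q$. The set $\mathcal B$ of those
$\ba$ for which $\max\{p,q\}$ reaches $K$ is therefore open, and the corresponding
solutions blow up in finite time. For $\ba\notin\mathcal B$, the solution is
global and $p,q,j,\lam$ are bounded.

We claim that $\mathcal B$ is not empty. Let $\ba\ge1$, $\ba\notin\mathcal B$, and
$\hat m=\hat w^{1/\al}$. Then $\xi\le K\hat w$, so
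$\hat mp\le Ce^{2t}(1+\hat m)$. Since $\dot{\hat m}\le\hat mj$ and
$(\hat mj)^{\displaystyle\cdot}+N\hat mj=4N\hat mp$, Gronwall's inequality gives
$\hat m\le C$ for $t\le0$, with $C$ independent of $\ba$. From
$\dot\xi+N\xi\ge e^{2t}/(2\hat w)$, we get $\xi(0)\ge c$, and so $q(0)\ge c\ba$.
This is impossible for large $\ba$.

Fix $\ba_0\in\mathcal B$, and consider only $\ba\le\ba_0$. Fix a small $\ep_1$,
depending on $\al$ and $N$, and $t_2$ such that $q\le\ep_1p$ for $t\ge t_2$.

\emph{Step 2: a trapping region.} Let $\tl=\lam+q/(\al N)$. Differentiating $g$,
we find
\begin{equation}\label{gdot}
\dot g=(N+g)\big(2-\al\tl-(1-2\nu)g\big)+\big(1-\nu+\tfrac1N\big)qg .
\end{equation}
Put $\nu_1=(\Lam+1)/(2N)$ and $G(\nu)=\frac43\sqrt N\,(1-\nu/\nu_1)_+$. By
\eqref{N}, $1-2\nu_1\ge3/\sqrt N$. Define
\[
\mathcal T=\big\{g<G(\nu),\ \tl>\min\{p,\Lam\}\big\}.
\]
Suppose that $t\ge t_2$ and $g\le G(\nu)$. Then $\nu g\le\sqrt N/6$, $p\le C$ and
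$q=O(\ep_1)$. We make three observations.

(a) \emph{If $\tl\le\min\{p,\Lam\}$, then $(\tl/p)^{\displaystyle\cdot}\ge1$.}
Indeed, $0<j/p\le2+O(\ep_1)$, and \eqref{N} gives
$N+2+\nu g+(1-\al)\lam\le2N-2\sqrt N$. Hence
\[
(j/p)^{\displaystyle\cdot}=4N-\big(N+2+\nu g+(1-\al)\lam\big)\frac jp
\ge4\sqrt N-O(\ep_1),
\]
while $j/p-\tl/p-1$ is a constant multiple of $q/p$, whose derivative is
$O(\ep_1)$.

(b) \emph{If $\tl=\Lam\le p$, then $\dot\tl>0$.} Indeed, by \eqref{lamdot},
\[
\dot\tl=-\Lam(\Lam+N)+p(3N-\nu g-\Lam)+O(\ep_1)
\ge\Lam\big(2N-2\Lam-\sqrt N/6\big)-O(\ep_1).
\]

(c) \emph{If $g=G(\nu)$ and $\tl>\min\{p,\Lam\}$, then $g-G(\nu)$ has negative
derivative.} Here $p=\nu(2N+2g-q)\ge\Lam\nu/\nu_1$, so that
$2-\al\tl<2(1-\nu/\nu_1)_+=3g/(2\sqrt N)$. If $\nu\ge\nu_1$, then $g=\dot\nu=0$,
and \eqref{gdot} gives $\dot g<0$. If $\nu<\nu_1$, then \eqref{gdot} gives
$\dot g<g(-\frac32\sqrt N+2q)$, whereas
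$-G(\nu)^{\displaystyle\cdot}\le\frac43\sqrt N g$.

Thus $\mathcal T$ is forward invariant for $t\ge t_2$. The set $\mathcal C$ of
those $\ba\in[0,\ba_0]$ whose solution lies in $\mathcal T$ at some time
$t\ge t_2$ is relatively open and disjoint from $\mathcal B$. For $\ba=0$, we have
$q=0$, so (a)--(c) hold at all times, and the solution lies in $\mathcal T$ near
$t=-\infty$. Hence $0\in\mathcal C$.

\emph{Step 3: solutions that are not trapped.} Suppose that $g=0$ and
$\dot g\le0$ at some $t\ge t_2$. Then $\tl\ge\Lam$ by \eqref{gdot}. If $\tl>\Lam$,
then $\dot g<0$, and the solution enters $\mathcal T$. If $\tl=\Lam>p$, then
$\nu<\nu_1$, and it is already in $\mathcal T$. If $\tl=\Lam\le p$, then
$\dot\tl>0$ by (b), $\dot g=0$ and $\ddot g=-\al N\dot\tl<0$, so again it enters
$\mathcal T$. Hence, for $\ba\notin\mathcal C$, once $g\ge0$ at some time
$t\ge t_2$, it is positive afterwards.

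Let $\ba\notin\mathcal B\cup\mathcal C$. If $g<0$ on $[t_2,\infty)$, then
$\tl\le\min\{p,\Lam\}$ there, which contradicts (a). So $g>0$ for large $t$. We
claim that $\xi\to\infty$. Otherwise $\nu\to\nu_\infty\in(0,1)$ and $g$ is
integrable at $+\infty$. Since all derivatives of $g$ and $\tl$ are bounded for
large $t$, we get $g,\dot g\to0$, and then $\tl\to\Lam$, $\dot\tl\to0$ and
$p\to2N\nu_\infty$. By the formula in (b), $2N\nu_\infty<\Lam$. But then the
solution enters $\mathcal T$, a contradiction.

\emph{Step 4: conclusion.} Let $\ba_2=\inf\mathcal B$ and
$\ba_1=\sup(\mathcal C\cap[0,\ba_2])>0$. The interval $[\ba_1,\ba_2]$ meets
neither $\mathcal B$ nor $\mathcal C$. Its relatively open subsets
$\{\ba:g(t)>0,\ \xi(t)>L\}$ increase with $t\ge t_2$ and cover it. Hence (i) holds
on $[\ba_1,\ba_2]$ for every large $t_1$; we fix one with
$\ba_0e^{-2t_1}\le\ep$. Choose $\ba^-\in\mathcal C$ slightly below $\ba_1$ and
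$\ba^+\in\mathcal B$ slightly above $\ba_2$, so that (i) persists. Step 3 gives
(iii). For $\ba^-$, we have $g>0$ and $\nu>1/2>\nu_1$ at $t_1$, and the solution
enters $\mathcal T$ later. This gives (ii).
\end{proof}

For $\nu=1$ and $q=0$, \eqref{limit} reduces to the planar system
\begin{equation}\label{planar}
\dot p=p(2+g-\al\lam),\quad\dot j=-(\lam+N)j+4Np,\qquad g=\frac p2-N,\quad
\lam=j-p .
\end{equation}
We will match the two solutions on a small curve around its equilibrium $(0,0)$.
Let
\[
Q=p^2+(j-2Np)^2,\qquad R=j/p .
\]
Consider a solution of \eqref{ode} or of \eqref{planar} at a point where
\begin{equation}\label{small}
p>0,\qquad Q\le r_0^2,\qquad\text{and}\qquad
\tau,\ |1-1/\nu|,\ k/p,\ q/p\le r_0 .
\end{equation}
Then $g=-N+O(r_0)$, $\lam=O(\sqrt Q)$, $\dot p=(2-N+O(r_0))p$ and
$\dot j=-Nj+4Np+O(r_0\sqrt Q)$. For small $r_0$, it follows that
\begin{equation}\label{node}
-3NQ\le\dot Q\le-NQ,\qquad \dot R=4N-2R+O(r_0)(1+|R|).
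\end{equation}

Let $\Sigma=\{p=2N,\ \Lam\le\lam\le\lam^*+1\}$. By Steps 2 and 3 above, with
$\nu=1$ and $q=0$, an orbit of \eqref{planar} that starts on $\Sigma$ immediately
enters $\{g<0,\ \lam>\min\{p,\Lam\}\}$ and stays there. In this region,
$2+g-\al\lam\le\max\{g,\,2+\Lam/2-N\}<0$. So $p$ decreases to $0$, then $j\to0$,
and $R\to2N$. By \eqref{node} and the compactness of $\Sigma$, we can fix an
arbitrarily small $r_0$, and then $T_*$, such that
\begin{equation}\label{hit}
\begin{minipage}{0.82\textwidth}
every orbit of \eqref{planar} from $\Sigma$ crosses $\{Q=r_0^2\}$ transversally
before time $T_*$, at a point where $p>0$ and $0<R<4N$.
\end{minipage}
\end{equation}

We now allow $k,\rho>0$. In the inner problem, we replace $\eta=\xi+1-sI$ by
$\eta=\xi+(1-sI)_+$. This changes nothing as long as $u<0$, which will be the case
for the solution that we finally select.

\begin{lem}\label{lem:inner}
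There exist $0<\ba^-<\ba^+$, $t_1$, $T_0$ and $\ep_0>0$ with the following
property. Let $T\ge T_0$, $\ba\in[\ba^-,\ba^+]$, $0<k,\delta\le\ep_0$ and
$\rho=\delta e^{-T}$. Let $\Theta$ be the first time in $[t_1,T+1]$ at which
$Q=r_0^2$, with $\Theta=T+1$ if there is none or if $p$ reaches $K$ first. Then
$\Theta$ is continuous in $(\ba,k,\delta)$, $\Theta<T$ for $\ba=\ba^-$, and
$\Theta=T+1$ for $\ba=\ba^+$. If $\Theta=T$, then at time $T$
\[
p>0,\qquad 0<R<4N,\qquad I\ge T-t_1,\qquad I+\xi\le C_T,
\]
where $C_T$ does not depend on $(\ba,k,\delta)$.
\end{lem}
\begin{proof}
Let $\ep$ be small, and apply Lemma \ref{lem:shoot} with $L=e^{N(T_*+1)}/\ep$. If
$\ep_0\le\ep$ is small enough, the conclusions in (i) persist for
$k,\rho\le\ep_0$. As long as $t_1\le t\le T+1$, $\xi\ge1/\ep$ and $(p,j)$ is
bounded, the quantities $1-\nu$, $q$, $\tau$, $k$ and their derivatives are
$O(\ep)$. Hence $(p,j)$ solves \eqref{planar} up to errors $O(\ep)$, and
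\begin{equation}\label{gapprox}
g=p/2-N+O(\ep),\qquad\dot g=\dot p/2+O(\ep)\quad\text{almost everywhere}.
\end{equation}

While $g>0$, we have $\xi>L$ and $p\ge2N-O(\ep)$, so $Q>r_0^2$. During this time,
$(p,j)$ can leave the compact set $\{0\le p\le K,\ j\ge0,\ j-p\le\lam^*+1\}$ only
through $p=K$, and it does so transversally; see \eqref{planar} and
\eqref{lamdot}. Suppose instead that $g$ has a first zero. By \eqref{gapprox}, at
that time $p=2N+O(\ep)$ and $\al\lam\ge2-O(\ep)$, so $(p,j)$ is within $O(\ep)$ of
$\Sigma$. By \eqref{hit} and Gronwall's inequality, unless time $T+1$ comes first,
the solution crosses $\{Q=r_0^2\}$ transversally within a further time $T_*+1$,
with $p>0$ and $0<R<4N$. The condition $\xi\ge1/\ep$ holds during this time,
because $g\ge-N$.

Transversality gives the continuity of $\Theta$. The bounds for $I$ and $\xi$
follow since $\xi\ge1$ and $g$ is bounded on $[t_1,T]$. Finally, for $k=\rho=0$,
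the solution with $\ba=\ba^-$ crosses $\{Q=r_0^2\}$ in finite time, by (ii) and
the above. By (iii), the solution with $\ba=\ba^+$ crosses $p=K$ first. Both facts
persist for small $k$ and $\rho$, which gives the values of $\Theta$ at $\ba^\pm$.
\end{proof}

\subsection{The outer solution}
Given $h>0$ and $\kappa\in[N/4,N]$, put $k=\kappa h$. The \emph{outer solution} is
the one with $m=1$ and $su=h$ on $\{|x|=1,\,y=0\}$. As before, we restrict it to
$|y|=1$. Let $\zeta=-u/\xi$.

\begin{lem}\label{lem:outer}
There exists $\theta_1>0$ such that, for each $\delta_0\in(0,\theta_1)$, the
following holds if $h_0$ and $\ep_2$ are small. Let $0<h\le h_0$,
$0<\delta\le\delta_0$ and $0\le a\le\ep_2\delta^2$. Follow the outer solution from
$|x|=\theta_1$ towards the axis, and stop at the first radius $|x|=\delta^+$ at
which $Q=r_0^2$ or $|x|=\delta/2$. Then $\delta^+$ is a continuous function of the
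parameters, $p>0$ at $\delta^+$, and{\rm:}
\begin{itemize}
\item[(i)] $\delta^+<\delta_0$, and for each $h_1>0$ there is $\delta_1>0$ such
that $\delta^+>\delta$ whenever $h\ge h_1$ and $\delta\le\delta_1${\rm;}
\item[(ii)] at $\delta^+$, we have $R\le0$ if $\kappa=N/4$, and $R\ge4N$ if
$\kappa=N${\rm;}
\item[(iii)] if $Q=r_0^2$ and $0\le R\le4N$ at $\delta^+$, then $0<\zeta\le1$
there.
\end{itemize}
\end{lem}
\begin{proof}
Write $u=1/(\al\kappa)+hv$ and $m=1+h\mu$. The equations for $(v,\mu)$ depend
continuously on $(h,a)$, and at $h=a=0$ they are linear:
\[
\Delta v=0,\qquad\Delta\mu+\Delta_yv=0,
\]
with $v-\log r$ and $\mu-\kappa\log r$ homogeneous of degree $0$. Hence, as
$h,a\to0$, the outer solution exists on any given closed cone that meets
$\{x=0\}$ only at the origin, and $(v,\mu)$ converges on $r=1$ to the solution of
the linear problem.

We compute this limit. Let $\tan\vartheta=|x|/|y|$,
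$\omega=\sin^{N+1}\vartheta\cos^{3N-1}\vartheta$ and
$\Omega=\int_0^{\pi/2}\omega$. Then
$\omega\,\partial_\vartheta v=4N\int_\vartheta^{\pi/2}\omega$, and $\eta/h$
converges to
\[
\eta_0=-y\cdot D_yv=\sin\vartheta\cos\vartheta\,\partial_\vartheta v-\cos^2\vartheta,
\qquad \eta_0\sim4N\Omega\,\vartheta^{-N}\ \text{ as }\vartheta\to0 .
\]
By Fubini's theorem,
\[
\int_0^{\pi/2}\eta_0\,\omega=\int_0^{\pi/2}(2N\sin^2\vartheta-\cos^2\vartheta)\,\omega
=\frac{2N(N+2)-3N}{4N+2}\,\Omega=\frac N2\,\Omega .
\]
The field $D\mu+(0,D_yv)$ is divergence free and homogeneous of degree $-1$. On
$r=1$, its radial component is $\kappa-\eta_0$, and its angular component is
$j_0/\tan\vartheta$, where $j_0=\lim j/h$. Thus
$\omega j_0/\tan\vartheta=4N\int_\vartheta^{\pi/2}(\kappa-\eta_0)\omega$, and
\[
\lim_{h,a\to0}R=\frac{j_0}{\eta_0\tan^2\vartheta}
=\Big(\kappa-\frac N2+o(1)\Big)\vartheta^{-2}\qquad\text{as }\vartheta\to0 .
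\]
We can therefore fix a small $\theta_1$ such that, for small $h$ and $a$, the
following hold at $|x|=\theta_1$: the conditions \eqref{small} are satisfied
strictly; $Q$ is comparable to $h^2$; $\xi$ is positive and $O(h)$; $u$ is
positive and bounded; $R<0$ if $\kappa=N/4$; and $R>4N$ if $\kappa=N$.

As $|x|$ decreases, \eqref{small} persists until we stop. Indeed, $p$ increases,
and $q/p=a\nu/\tau\le8\ep_2$. Moreover,
\[
\dot\zeta=-1-g\zeta=-1+(N+O(r_0))\zeta,
\]
so $\zeta$ stays between its negative initial value and $1$. This controls
$1-1/\nu=-s\zeta$. Hence \eqref{node} applies. Its first part gives the continuity
of $\delta^+$ and (i). It also shows that the radius at which $Q=r_0^2$ tends to
$0$ with $h$. By its second part, the sets $\{R\le0\}$ and $\{R\ge4N\}$ are
invariant as $|x|$ decreases, which gives (ii).

In case (iii), $p\ge c\,r_0$ at $\delta^+$. Also $w\ge c$, because
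$\lam=O(\sqrt Q)$ has bounded integral with respect to $\log|x|$. Thus
$\xi=\nu pw/\tau$ is as large as we wish at $\delta^+$ if $h_0$ is small. Since
$\dot\xi\ge-(N+1)\xi$, we get
\[
u(\delta^+)\le u(\theta_1)-\frac{\xi(\delta^+)-\xi(\theta_1)}{N+1}<0 .\qedhere
\]
\end{proof}

\subsection{Matching}
We use the Poincar\'e--Miranda theorem \cite{Ku}: a continuous map $F$ from a box
in $\R^n$ to $\R^n$ has a zero if, for each $i$, $F_i\le0$ on the lower face and
$F_i\ge0$ on the upper face in the $i$-th direction.

\begin{proof}[Proof of Proposition \ref{prop:hom}]
Fix $\delta_0<\min\{\ep_0,\theta_1\}$. Take $h_0$ and $\ep_2$ as in Lemma
\ref{lem:outer}, with $Nh_0<\min\{\ep_0,1\}$. Next, fix $T\ge T_0$ with
$\ba^+e^{-2T}\le\ep_2$ and $\al Nh_0(T-t_1)>4$. Then choose $h_1<h_0$ with
$\al Nh_1C_T<1$, and $\delta_1<\delta_0$ as in Lemma \ref{lem:outer}(i). For
\[
(\ba,\delta,\kappa,h)\in[\ba^-,\ba^+]\times[\delta_1,\delta_0]\times[N/4,N]
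\times[h_1,h_0],
\]
consider the inner and outer solutions with $k=\kappa h$, $s=\al k$,
$\rho=\delta e^{-T}$ and $a=\ba\rho^2>0$. The time $t=T$ corresponds to
$|x|=\delta$. Define
\[
F_1=\Theta-T,\qquad F_2=\delta-\delta^+ .
\]
On the closed set $Z=\{F_1=F_2=0\}$, both solutions satisfy $Q=r_0^2$ and $p>0$ at
$|x|=\delta$. On $Z$ we define, with all quantities evaluated at $|x|=\delta$,
\[
F_3=R^{\rm out}-R^{\rm in},\qquad
F_4=s\big(I+\bar\zeta\,\xi^{\rm in}\big)-1,\qquad
\bar\zeta=\min\{1,(\zeta^{\rm out})_+\}.
\]
By Lemmas \ref{lem:inner} and \ref{lem:outer} and our choices, each $F_i$ is
continuous and has the required signs wherever it is defined. By Tietze's theorem,
$F_3$ and $F_4$ extend to the box with the same signs on the faces. Hence $F$ has
a zero, which lies in $Z$.

At this zero, the two solutions have the same $Q$ and $R$, and hence the same $p$
and $j$. By Lemma \ref{lem:outer}(iii), $\bar\zeta=\zeta^{\rm out}>0$. So $F_4=0$
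implies $sI<1$, and the modification of $\eta$ is inactive. Since
$su^{\rm in}=sI-1$, it also implies that the two values of $u/\xi$, and hence of
$\nu$, agree. We rescale the outer solution by
$(u,m)\mapsto(\sigma^\al u,\sigma m)$ so that the values of $m$ agree. Then
$\xi=\nu pw/\tau$ and $u$ agree as well. The two pieces therefore form one
solution of \eqref{ode}, which is regular on both axes and has $m>0$.
\end{proof}

\section{Nonexistence of Classical Solutions}\label{sec:non}

We first correct the homogeneous solution near the origin, as in the construction
of minimal surfaces with isolated singularities in \cite{CHS}. We use the
following standard fact \cite{AN,MP}. Let $\mathcal L$ be a second-order elliptic
system with smooth coefficients on a cylinder $\R\times S^{n-1}$, invariant under
translations in the first variable $t$. Then, for all real $\beta$ outside a
discrete set, $\mathcal L$ is an isomorphism from $e^{\beta t}C^{2,1/2}$ onto
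$e^{\beta t}C^{0,1/2}$.

\begin{proof}[Proof of Theorem \ref{thm:non}]
Let $N$ be the smallest integer satisfying \eqref{N}, and let $n=4N+2$. Then
\[
n<\frac8\al+28+6\sqrt{13+\frac8\al}<\frac8\al+\frac{56}{\sqrt\al}\le d .
\]
It suffices to treat $d=n$. Indeed, for $d>n$ we take data that do not depend on
the additional variables, and extend $A$ by the identity and $b$ by zero. A
classical solution is unique by Proposition \ref{prop:unique}. It is therefore
independent of these variables, and solves the problem on $\T^n$.

\emph{Step 1: a local solution.} Let $A$, $k$, $s$ and $(u_0,m_0)$ be given by
Proposition \ref{prop:hom}. We solve
\begin{equation}\label{local}
u-\Delta u+\frac{ADu\cdot Du}{2m^\al}=\arctan m,\qquad
m-\Delta m-\Div(m^{1-\al}ADu)=1
\end{equation}
in a punctured ball. Put $(u,m)=(u_0+r^s\Phi_1,m_0+r^k\Phi_2)$ and $t=\log r$, and
multiply the equations by $r^{2-s}$ and $r^{2-k}$. They take the form
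$\mathcal L\Phi=\mathcal N(\Phi)+\mathcal F(\Phi)$ on the cylinder. Here
$\mathcal L$ is the linearization of \eqref{hom}. It is translation invariant, and
it is elliptic because its principal symbol is triangular, with the symbol of the
Laplacian on the diagonal. The term $\mathcal N$ is translation invariant and
vanishes to second order at $\Phi=0$. Finally,
\[
\mathcal F(\Phi)=\big(r^{2-s}(\arctan m-u),\ r^{2-k}(1-m)\big).
\]
Since $s,k<1$, both $\mathcal F$ and its Lipschitz constant are $O(r)$ for small
$\Phi$ and $r$, in local H\"older norms on the cylinder.

Choose $\beta\in(0,1)$ outside the exceptional set, and a cutoff function $\chi$
equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $r_1$, the map
\[
\Phi\mapsto\mathcal L^{-1}\big[\chi(r/r_1)\,(\mathcal N(\Phi)+\mathcal F(\Phi))\big]
\]
is a contraction on a ball of radius $Cr_1$ for the norm
$\|(r/r_1)^{-\beta}\Phi\|_{C^{2,1/2}}$. Its fixed point gives a solution of
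\eqref{local} in $\{0<r<r_1\}$, which is smooth by elliptic regularity. For this
solution, $m$ is comparable to $r^k$, $u$ is bounded, $Du=Du_0+o(r^{s-1})$, and
\begin{equation}\label{bounds}
|Du|+|Dm|+m^{1-\al}|Du|\le C/r .
\end{equation}

\emph{Step 2: extension to the torus.} Using a cutoff function, extend $(u,m)$
from a smaller ball to a pair that is smooth on $\T^n\setminus\{0\}$, with $m>0$
there and $\int m=1$. The function
\[
E=m-\Delta m-\Div(m^{1-\al}ADu)-1
\]
vanishes near $0$, so it is smooth on $\T^n$. By \eqref{bounds}, it has mean zero.
Solve $\Delta\psi=E$. Near $0$, the field $D\psi$ is divergence free, so
$D\psi=\Div S$ there for a smooth antisymmetric matrix field $S$. After cutting
$S$ off, $Z=D\psi-\Div S$ is a smooth field on $\T^n$ that vanishes near $0$ and
satisfies $\Div Z=E$. Define
\[
b=\frac Zm,\qquad V_1=u-\Delta u+\frac{ADu\cdot Du}{2m^\al}+b\cdot Du-\arctan m .
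\]
Both vanish near $0$, so they are smooth on $\T^n$. With these data, $(u,m)$
solves \eqref{hj}--\eqref{fp} in $\T^n\setminus\{0\}$.

\emph{Step 3: conclusion.} By \eqref{bounds} and Proposition \ref{prop:unique},
any classical solution coincides with $(u,m)$ away from $0$. Its density then
vanishes at $0$, and its gradient is unbounded. Hence no classical solution
exists.
\end{proof}

\appendix
\section{Uniqueness}\label{sec:unique}

The following is Lions' argument \cite{Lions} (see also \cite[Appendix A]{GM}),
with one of the two solutions allowed to have a point singularity.

\begin{prop}\label{prop:unique}
Let $0<\al<2$ and $H=\frac12A(x)p\cdot p+b(x)\cdot p$ with $A$ positive definite,
and let $V$ be strictly increasing in $m$. Let $(u_1,m_1)$ be a classical solution
of \eqref{hj}--\eqref{fp}. Suppose that $(u_0,m_0)$ is either a classical
solution, or, for $d\ge3$, a bounded classical solution in $\T^d\setminus\{0\}$
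that satisfies \eqref{bounds}. Then the two solutions coincide.
\end{prop}
\begin{proof}
Let $v=u_1-u_0$, $f=m_1-m_0$ and $(u_\theta,m_\theta)=(u_0+\theta v,m_0+\theta f)$.
Test the difference of the equations \eqref{fp} with $v$ and the difference of the
equations \eqref{hj} with $f$, on $\T^d$ or on $\T^d\setminus B_\ep$, and
subtract. The terms containing $b$ cancel, and the boundary terms are
$O(\ep^{d-2})$. Hence
\[
\int\Big[\mathcal M+\big(V(x,m_1)-V(x,m_0)\big)f\Big]=O(\ep^{d-2}),
\]
with right-hand side $0$ in the first case, where
\begin{align*}
\mathcal M&=\int_0^1\Big(m_\theta^{1-\al}ADv\cdot Dv
-\al f\,\frac{ADu_\theta\cdot Dv}{m_\theta^\al}
+\frac\al2f^2\,\frac{ADu_\theta\cdot Du_\theta}{m_\theta^{1+\al}}\Big)d\theta\\
&\ge\Big(1-\frac\al2\Big)ADv\cdot Dv\int_0^1m_\theta^{1-\al}\,d\theta .
\end{align*}
Letting $\ep\to0$, we get $f=0$ and $Dv=0$. Then \eqref{hj} gives $v=0$.
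\end{proof}

\end{document}
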